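\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

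\title{Condensation of the quantum vortex gas near the Bradlow density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy of a quantum gas of $n$ vortices on a closed surface, of any genus and shape, is determined at all temperatures in the limit where first $n\to\infty$ and then the density approaches the Bradlow bound. Above an explicit critical temperature it obeys the formula that Manton and Wang derived from the Fubini--Study approximation. Below that temperature their formula fails: the gas undergoes a first order phase transition, in which part of it condenses into a fully dissolved phase.
\end{abstract}

\section{Introduction}

Critically coupled abelian Higgs vortices feel no static forces, and interact only through the geometry of their moduli space $M_n$. At low energy their classical motion is modelled by the geodesics of the $L^2$ metric $g$ on $M_n$, and their quantum mechanics by its Laplacian $\Delta_g$ \cite{mansut}. One of the successes of this picture is Manton's exact equation of state for the classical vortex gas \cite{man93,mannas}, which needs only the volume of $M_n$. The quantum gas is much harder, since its partition function is the heat trace of an unknown metric on a manifold whose dimension tends to infinity. Manton \cite{man22} extracted the first high temperature correction from the total scalar curvature, and raised the problem of lower temperatures.

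A way forward is suggested by the Bradlow limit. A surface of area $4\pi n+\eps$ supports $n$-vortices with nonzero Higgs field precisely when $\eps>0$ \cite{bra}. On a sphere, Baptista and Manton \cite{bapman} argued that $g/\eps$ tends to the Fubini--Study metric as $\eps\to0$ (see \cite{rin} for higher genus). Garc\'ia Lara and Speight \cite{garspe} proved this, together with convergence of the spectrum, for each fixed $n$. They pointed out that statistical mechanics requires control of the dependence on $n$. Manton and Wang \cite{manwan} then used the Fubini--Study spectrum to calculate the free energy at all temperatures, taking $n$ large and $\eps$ to be a small fixed multiple of $n$. In that regime $\eps$ is \emph{large}, so \cite{garspe} does not apply, and to our knowledge it has remained unknown whether the calculation describes vortices.

We answer this question. The Manton--Wang formula is correct, on every closed surface, above a critical temperature, and incorrect below it. The true free energy is the convex envelope of theirs with respect to area. Below the critical temperature the pressure is independent of density, and an arbitrarily weak external field separates the system into a gas and a condensate in which the Higgs field vanishes to leading order.

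The mechanism is as follows. Vortices are spaced at distances of order $1$, while the gauge field is screened at distances of order $(n/\eps)^{1/2}$. When $\eps$ is large the surface contains many screening lengths. The system then behaves like a collection of projective spaces, which share the excess area $\eps$ among themselves, and at low temperature it is favourable to share it unequally. The situation resembles the derivation of the Maxwell construction for long range forces by Lebowitz and Penrose \cite{lebpen}.

We make no attempt to approximate $g$. Instead we study Brownian motion on $M_n$, which lifts to a simple stochastic equation for the fields. Two geometric estimates, valid at all densities and independent of $n$, convert information about this process into information about the heat trace. One is a lower bound on Ricci curvature, and the other compares geodesic distance with the $L^2$ distance between fields.

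Section \ref{sec2} states the results. The geometric estimates are proved in section \ref{sec3}, and section \ref{sec4} introduces the Brownian motion and a system of local modes. Sections \ref{sec5} and \ref{sec6} bound the partition function above and below. Section \ref{sec7} deduces the theorems and the large $n$ distribution of the spectrum.

\section{Statement of the theorems}\label{sec2}

Fix a closed connected oriented surface $\Sigma$ with a metric $g_\Sigma$ of unit area. Given $n\geq1$ and $\eps>0$, we equip $\Sigma$ with the metric $(4\pi n+\eps)g_\Sigma$ and a hermitian line bundle $L$ of degree $n$. A vortex is a pair $x=(A,\phi)$, consisting of a unitary connexion and a section, such that
\begin{equation}\label{vort}
\ol\partial_A\phi=0,\qquad B:=*F_A=\tfrac12(1-|\phi|^2).
\end{equation}
Here $\dd_A=\dd-iA$ locally. Every vortex has $\|\phi\|^2=\eps$, where $\|\cdot\|$ always denotes the $L^2$ norm. The quotient $M_n$ of the space $\V$ of vortices by gauge transformations is a compact complex $n$-manifold, and $g$ is the quotient of the metric $\|\dot A\|^2+\|\dot\phi\|^2$. By rescaling, this is the metric of \cite{garspe} for $(\Sigma,g_\Sigma)$ at coupling $\tau=4\pi n+\eps$.

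Following \cite{man22,manwan}, we take the Hamiltonian to be $\frac12\hbar^2\Delta_g$, with $\Delta_g\geq 0$. The partition function at temperature $T$ is
\[
Z(t)=\Tr e^{-t\Delta_g},\qquad t=\frac{\hbar^2}{2T}.
\]
The natural variable is $u=\eps/(nt)$; the parameter $z$ of \cite{manwan} is $4/u$. The prediction of Manton and Wang is that $n^{-1}\log Z$ is approximately
\begin{equation}\label{fdef}
f(u):=\max_{r\geq0}\Big\{\Ss(r)-\frac{4r(1+r)}{u}\Big\},\qquad
\Ss(r):=2(1+r)\log(1+r)-2r\log r .
\end{equation}
We extend $f$ continuously by $f(0)=0$. Writing the maximizer as $r=1/(e^{2a}-1)$, one finds
\begin{equation}\label{param}
u=\frac{\coth a}{a},\qquad f'(u)=\frac{a^2}{\cosh^2a},\qquad
f(u)-uf'(u)=2a\tanh a-2\log(2\sinh a).
\end{equation}
So $f$ is strictly concave for $u>1$ but strictly convex for $u<1$. The last expression in \eqref{param} has derivative $2(a-\coth a)/\cosh^2a$, so it decreases from $+\infty$ until $u=1$ and then increases to $0$. It therefore has exactly one zero $a_*$. We denote the corresponding values of $u$, $f'(u)$ and $r$ by
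\[
u_*\approx2.304,\qquad p_*\approx0.316,\qquad r_*\approx0.318 .
\]
The ratio $f(u)/u$ is largest at $u_*$, and the least concave majorant of $f$ is the $C^1$ function
\[
\wh f(u)=\begin{cases}p_*u,&0\leq u\leq u_*,\\ f(u),&u\geq u_*.\end{cases}
\]
It is strictly larger than $f$ on $(0,u_*)$.

\begin{thm}\label{main}
For every $\eta>0$ there exist $\delta,\eps_0>0$, depending only on $\eta$ and $(\Sigma,g_\Sigma)$, such that, whenever $\eps_0\leq\eps\leq\delta n$,
\[
\Big|\frac1n\log Z(t)-\wh f\Big(\frac{\eps}{nt}\Big)\Big|\leq\eta\qquad\text{for all }t>0.
\]
\end{thm}

In particular, the estimate holds in the thermodynamic limit at any fixed density close enough to $1/4\pi$. The limiting free energy $-nT\wh f(u)$ has pressure $2T^2\wh f'(u)/\hbar^2$. Below the temperature
\[
T_*=\frac{u_*\hbar^2n}{2\eps}
\]
this equals $2p_*T^2/\hbar^2$, whatever the density. The critical value of $z$ is $4/u_*\approx1.736$. The exponentially small pressure found in \cite{manwan} for large $z$ is thus an artefact of the Fubini--Study approximation.

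To exhibit the two phases we apply an external field. A \emph{dissolving sequence} is a sequence of pairs $(n,\eps)$ with $\eps\to\infty$ and $\eps/n\to0$. For $h\in C^\infty(\Sigma)$, let $\av(h)$ be its mean value and define a potential on $M_n$ by
\[
W_h=\frac1t\int_\Sigma h|\phi|^2 .
\]
By \eqref{vort} this is, up to a constant, a linear coupling to the magnetic field. For $p>0$ let
\begin{equation}\label{Phi}
\Phi(p):=\max_{u\geq0}\{f(u)-pu\}=\max_{r\geq0}\big\{\Ss(r)-4\sqrt{pr(1+r)}\big\}\geq0 .
\end{equation}
For $p\neq p_*$ the first maximum is attained only at $u_p:=-\Phi'(p)$. We have $u_p>u_*$ if $p<p_*$, and $u_p=0$ if $p>p_*$.

\begin{thm}\label{sep}
Let $\bar u>0$, and let $h\in C^\infty(\Sigma)$ have level sets of measure zero. There is a unique constant $c>-\min h$ with $\av(u_{c+h})=\bar u$. Along any dissolving sequence, with $t=\eps/(n\bar u)$, the expectation of $|\phi|^2/\av(|\phi|^2)$ in the Gibbs state proportional to $e^{-t\Delta_g-W_h}$ converges weakly to $u_{c+h}/\bar u$.
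\end{thm}

Suppose $T<T_*$, that is, $\bar u<u_*$. However small $h$ is, the limiting density then vanishes on at least a fraction $1-T/T_*$ of the surface, and exceeds $T_*/T$ almost everywhere else.

\section{Uniform geometry of the moduli space}\label{sec3}

Until Lemma \ref{osc} the density is arbitrary. We assume only that the area is large, so that the Gauss curvature satisfies $|K_\Sigma|\leq\frac14$ and discs of fixed radius are nearly Euclidean. Constants $C,c>0$ never depend on $n$ or $\eps$. Interior elliptic estimates hold on such discs, uniformly for connexions of bounded curvature, as one sees in a local Coulomb gauge. The maximum principle gives $|\phi|\leq1$ for every vortex, and hence $|\dd_A\phi|\leq C$.

We identify a real one-form $a$ with $\alpha=\sqrt2a^{0,1}$, so that variations $(\alpha,\psi)$ of $(A,\phi)$ form a complex inner product space. Write $D=\sqrt2\,\ol\partial$ and $D_A=\sqrt2\,\ol\partial_A$. Then $iD^*\alpha=*\dd a+i\dd^*a$ and $D_AD_A^*=\nabla^*\nabla+B+K_\Sigma$. At a vortex $x$ define
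\[
R\omega=(-iD\omega,\omega\phi),\qquad R^*(\alpha,\psi)=iD^*\alpha+\ol\phi\psi,\qquad
S(\alpha,\psi)=D_A\psi-i\alpha\phi ,
\]
where $\omega$ is a complex function. The linearized vortex equations are $SX=0$ and $\Re R^*X=0$, and the gauge directions are the $R\omega$ with $\omega$ imaginary. One computes
\[
SR=0,\qquad R^*R=\Delta+|\phi|^2,\qquad SS^*=\nabla^*\nabla+K_\Sigma+\tfrac12(1+|\phi|^2).
\]
Let $G=(R^*R)^{-1}$, which preserves positivity, and $\Theta=S^*(SS^*)^{-1}$. The potential in $SS^*$ is at least $\frac14$. By the maximum principle and interior estimates,
\begin{equation}\label{Theta}
\|\Theta\|_{L^2\to L^2}\leq2,\qquad\|\Theta\|_{C^0\to C^0}\leq C.
\end{equation}
No such bound holds for $G$, and the arguments below are arranged so that none is needed.

The tangent space to $M_n$ is the horizontal space $\ker R^*\cap\ker S$, with orthogonal projection
\begin{equation}\label{P}
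P=1-RGR^*-\Theta S .
\end{equation}
Horizontal vectors solve an elliptic system with bounded coefficients, so $\|X\|_{C^0}\leq C\|X\|$. Hence a real orthonormal basis $X_j=(\alpha_j,\psi_j)$, $1\leq j\leq2n$, satisfies $\sum_j|X_j|^2\leq C$ pointwise. A central role is played by the function
\begin{equation}\label{w}
w:=G\Big(\sum_j|\psi_j|^2\Big)\geq0,\qquad\text{which satisfies}\qquad\int_\Sigma w|\phi|^2\leq2n .
\end{equation}

Curvature formulae in terms of Green operators are familiar for gauge theoretic moduli spaces; see \cite{bissch} for coupled vortices. What matters here is uniformity.

\begin{prop}\label{ricci}
The trace over the horizontal space of the second fundamental form of $\V$ is $-Rw$. Furthermore $\Ric_g\geq-Cg$.
\end{prop}

\begin{proof}
Let $X,Y$ be horizontal vector fields. Differentiating $R^*Y=0$ and $SY=0$ along $X$ gives
\[
(1-P)\partial_XY=-RG(\ol\psi_X\psi_Y)+i\Theta(\alpha_X\psi_Y+\alpha_Y\psi_X).
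\]
The part tangent to the gauge orbit is $\mathcal A(X,Y)=-iRG\Im(\ol\psi_X\psi_Y)$, and the remainder is the second fundamental form $\II(X,Y)$. Choose a basis consisting of pairs $Y,iY$. The terms involving $\Theta$ cancel from $\sum_j\II(X_j,X_j)$, leaving $-Rw$. The formulae of Gauss and O'Neill give
\[
\Ric(X,X)=\sum_j\Big\{\Re\ip{\II(X,X),\II(X_j,X_j)}-\|\II(X,X_j)\|^2+3\|\mathcal A(X,X_j)\|^2\Big\}.
\]
The first terms sum to $\int w|\psi_X|^2\geq0$. Exchanging $Y$ and $iY$ shows that $\sum_j\|RG\Re(\ol\psi_X\psi_j)\|^2=\sum_j\|\mathcal A(X,X_j)\|^2$. So by \eqref{Theta},
\[
\Ric(X,X)\geq-4\sum_j\|\alpha_X\psi_j+\alpha_j\psi_X\|^2\geq-4\int_\Sigma|X|^2\sum_j|X_j|^2\geq-C\|X\|^2.\qedhere
\]
\end{proof}

Let $K_s$ be the heat kernel of $\Delta_g$ and $d$ the geodesic distance. By Proposition \ref{ricci}, the Li--Yau inequality \cite{liyau} in dimension $2n$ reads
\begin{equation}\label{LY}
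|\dd\log K_s|^2-a\,\partial_s\log K_s\leq\frac{a^2n}{s}+\frac{Cn}{a-1},\qquad1<a\leq2 .
\end{equation}
Take $a=2$ and integrate, either along a geodesic or against $K_s$. For $t,\sigma\in(0,1]$ this gives
\begin{gather}
K_t(x,x)\leq K_{(1+\sigma)t}(x,x')\exp\Big(C\sigma n+\frac{d(x,x')^2}{2\sigma t}\Big),\label{harnack}\\
\int_{M_n}\big|\dd\sqrt{K_s(x,\cdot)}\big|^2\leq\frac ns+Cn.\label{fisher}
\end{gather}
To use \eqref{harnack} we must know that vortices with similar fields are close in $M_n$.

\begin{prop}\label{chord}
There exist $\gamma_0,C>0$ such that any two vortices with $\|x-x'\|_{C^0}\leq\gamma_0$ and $\|x-x'\|\leq\sqrt\eps/8$ satisfy $d(x,x')\leq C\|x-x'\|$.
\end{prop}

The proof uses the variational form of Bradlow's theorem \cite{bra}. If $D_A\phi=0$ and $\phi\not\equiv0$, the convex functional
\begin{equation}\label{KN}
\mathcal M(A,\phi;\omega)=\int_\Sigma\Big\{|\dd\omega|^2+(2B-1)\omega+\tfrac12(e^{2\omega}-1)|\phi|^2\Big\}
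\end{equation}
of a real function $\omega$ has a unique minimizer, and $(A-*\dd\omega,e^\omega\phi)$ is a vortex. The minimum is at most $0$, and equals $0$ if $(A,\phi)$ is already a vortex.

\begin{proof}[Proof of Proposition \ref{chord}]
We first join $x$ to $x'$ by a holomorphic disc of solutions of the first vortex equation. Put $v=x'-x$ and $q(\alpha,\psi)=i\alpha\psi$, so that $Sv=q(v)$. For $\lambda\in\C$, the pair $x(\lambda)=x+\lambda v+N$ solves that equation provided
\[
N=\Theta\big(q(\lambda v+N)-\lambda q(v)\big).
\]
By \eqref{Theta}, if $\gamma_0$ is small and $|\lambda|\leq6$, the right side is a contraction of the ball $\|N\|_{C^0}\leq\|v\|_{C^0}$. Its fixed point is smooth, is holomorphic in $\lambda$, and vanishes at $\lambda=0,1$. Moreover $\|N\|\leq C\gamma_0(\|v\|+\|N\|)$, so $\|N\|\leq\|v\|$. Thus $\|x(\lambda)-x\|\leq7\|v\|<\sqrt\eps$, and the Higgs field of $x(\lambda)$ is nonzero. By Cauchy's estimate, the derivative $\dot x=(\dot\alpha,\dot\phi)$ has $\|\dot x\|\leq7\|v\|$ for $|\lambda|\leq5$.

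Let $\omega(\lambda)$ be the minimizer of \eqref{KN} at $x(\lambda)$, and $\mu(\lambda)\leq0$ the minimum. The resulting map from the disc to $M_n$ is conformal, with scale factor $\varrho=\|PY\|$. Here $Y=(\dot\alpha,e^\omega\dot\phi)\in\ker S$, and the operators are taken at the image vortex. The Hessian of $\mathcal M$ in $\omega$ is $2G^{-1}$, and $\partial_\lambda$ of its $\omega$-gradient is $R^*Y$. Hence
\[
\partial_\lambda\partial_{\ol\lambda}\mu=\tfrac12\int_\Sigma(e^{2\omega}-1)|\dot\phi|^2-\tfrac12\ip{R^*Y,GR^*Y}=\tfrac12\big(\varrho^2-\|\dot x\|^2\big),
\]
which is the usual formula for the potential of a K\"ahler quotient \cite{hklr}.

Let $\lambda_0\in\{0,1\}$, so that $\mu\leq0=\mu(\lambda_0)$. Jensen's formula on the disc of radius $2r$ about $\lambda_0$ gives
\[
\int_{|\lambda-\lambda_0|<r}\varrho^2\leq Cr^2\|v\|^2,\qquad0<r\leq2.
\]
By Cauchy--Schwarz on dyadic annuli, $\int_{|\lambda-\lambda_0|<2}\varrho/|\lambda-\lambda_0|\leq C\|v\|$. Integrating along rays, we see that the distance between the images of $\lambda_0$ and $\lambda$ has mean at most $C\|v\|$ over $|\lambda|<1$. The triangle inequality finishes the proof.
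\end{proof}

Although $w$ may be very large, it is nearly constant on most regions of bounded size.

\begin{lemma}\label{osc}
Fix $\eta,\ell>0$. Far along a dissolving sequence, let $\{Q\}$ be a family of disjoint subsets of $\Sigma$, each of area at least $1$ and diameter at most $2\ell$. For every vortex there are numbers $e_Q\geq0$ with
\[
\sup_Qw\leq(1+\eta)\inf_Qw+e_Q,\qquad\sum_Qe_Q\leq C_{\eta,\ell}\,n.
\]
\end{lemma}

\begin{proof}
Let $\mathbb B_r$ be the disc of radius $r\gg\ell$ about a point of $Q$. On it write $w=w_1+w_2$, where $w_2$ solves the same equation as $w$ with zero boundary values. Then $0\leq w_2\leq Cr^2$, and $w_1\geq0$ is annihilated by $\Delta+|\phi|^2$.

Suppose $|\phi|\leq1/r$ on $\mathbb B_r$. After rescaling to the unit disc, the Harnack and gradient estimates give $|\dd w_1|\leq Cw_1/r$ on $\mathbb B_{r/2}$. For $r=r(\eta,\ell)$ large we may therefore take $e_Q=Cr^2$.

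Otherwise $\int_{\mathbb B_{r+1}}|\phi|^2\geq c_r$, since $|\phi|$ is uniformly Lipschitz. The same splitting on $\mathbb B_{2r}$ gives
\[
e_Q:=\sup_Qw\leq C_r\Big(1+\inf_{\mathbb B_{r+1}}w\Big)\leq C_r\Big(1+\int_{\mathbb B_{r+1}}w|\phi|^2\Big).
\]
There are $O(n)$ discs and they have bounded overlap, so \eqref{w} bounds the sum.
\end{proof}

\section{Brownian motion and local modes}\label{sec4}

From now on we fix $\bar u>0$, work along a dissolving sequence, and set $t=\eps/(n\bar u)$, so that $t\to0$. We use parameters $\sigma$ (small), $k$ (large) and $\eta$ (small), chosen in that order and held fixed along the sequence. Constants $C,c$ depend on none of these, but may depend on $\bar u$ and on fixed smooth functions on $\Sigma$. Constants $C_\sigma$ may depend also on $\sigma$, constants $C_k$ on $\sigma$ and $k$, and constants $C_*$ on all three. The symbol $o(1)$ refers to the limit along the sequence, and all estimates are asserted sufficiently far along it.

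Let $x_s=(A_s,\phi_s)$ be the horizontal lift to $\V$ of the diffusion on $M_n$ with transition density $K_s$. Infinite dimensionality causes no difficulty here. Relative to a local section of $\V\to M_n$, the lift is given by a gauge transformation $e^{i\chi_s}$, where $\chi_s$ is the Stratonovich integral of a smooth $C^\infty(\Sigma)$-valued one-form on $M_n$. The It\^o drift of $x_s$ is the horizontal trace of the second fundamental form. So, after adjoining independent noise in the non-horizontal directions, Proposition \ref{ricci} gives
\begin{equation}\label{sde}
\dd x_s=\sqrt2\,P\,\dd\beta_s-Rw\,\dd s,
\end{equation}
where $\beta$ is a cylindrical Brownian motion on the space of all $L^2$ variations. In particular, the drift of $\phi$ is simply $-w\phi$.

For a vortex $x$ and an arbitrary pair $x'=(A',\phi')$, equation \eqref{vort} implies
\begin{equation}\label{mono}
-2\Re\ip{Rw,x-x'}=\int_\Sigma w\big(2B'-1+|\phi'|^2-|\phi-\phi'|^2\big).
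\end{equation}
Since $w\geq0$, the drift acts like reflection into the convex set $\{2B+|\phi|^2\leq1\}$, and we can compare processes as Tanaka does for reflecting diffusions \cite{tan}. With $x'=x_0$, the drift of $\|x_s-x_0\|^2$ is at most $4n$. It\^o's formula then shows that $(1+s/t)^{-n}\exp\big(\|x_s-x_0\|^2/4(s+t)\big)$ is a supermartingale, whence
\begin{equation}\label{escape}
\Prob\Big(\sup_{s\leq2t}\|x_s-x_0\|^2\geq\Lambda\eps\Big)\leq3^ne^{-\Lambda\bar un/12}.
\end{equation}

We next construct localized lowest Landau level states which almost span the horizontal space.

\begin{lemma}\label{cells}
There exist $\ell$ and a multiple $\kappa$ of $k+1$, depending only on $k$ and $\eta$, with $1/\eta\leq\kappa\leq\ell^2/4\pi$, for which the following holds. Let $A_1$ be a connexion on $L$ with $B_1=\frac12(1-m)$ and $0\leq m\leq1$. Then there are disjoint cells $Q\subset\Sigma$, each $(1+o(1))$-bi-Lipschitz to a square of side $\ell$, and $\kappa$-dimensional complex spaces $V_Q$ of smooth sections supported in $Q$, such that $V=\bigoplus V_Q$ satisfies
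\[
\dim V\geq(1-\eta)n,\qquad\|D_{A_1}\psi\|^2\leq\eta\|\psi\|^2,\qquad\|\psi\|_{C^0}\leq C_*\|\psi\|\qquad(\psi\in V).
\]
If $\Pi$ denotes orthogonal projection onto $V$, then at every vortex
\begin{equation}\label{HS}
\|P-\Pi\|_{HS}^2\leq C\eta n+C_*\|A-A_1\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\ell^2/4\pi$ to be a large integer. On the flat square torus of side $\ell$ with $B=\frac12$, the holomorphic sections form a space of dimension $\ell^2/4\pi$, and an orthonormal basis has $\sum|\psi_j|^2\leq C$. The $L^2$ mass within distance $1$ of the boundary of the square is thus a quadratic form of trace at most $C\ell$. It is at most $\ell^{-1/2}\|\psi\|^2$ on a subspace of codimension $O(\ell^{3/2})$. Cut these sections off in the boundary strip, and discard at most $k$ further dimensions. For large $\ell$ we obtain a model space with $\kappa\geq(1-\eta/2)\ell^2/4\pi$ on which $\|D_A\psi\|^2\leq\frac12\eta\|\psi\|^2$.

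Using isothermal charts, cover all but $o(n)$ of the area of $\Sigma$ by disjoint conformal images of the square, with conformal factor $1+o(1)$. Since $\int m=\eps$, only $o(n)$ of them have $\int_Qm>(\eps/n)^{1/2}$. Discard these. On the others, $A_1$ is gauge equivalent to a connexion within $o(1)$ of the model in $L^2(Q)$, and we transplant the model space.

Let $\psi_j$ be a unitary basis of $V$. Then $\sum|\psi_j|^2\leq C_*$, and by \eqref{P} and \eqref{Theta},
\[
\Tr_\C\Pi(1-P)\leq\sum_j\ip{\ol\phi\psi_j,G\ol\phi\psi_j}+4\sum_j\|D_A\psi_j\|^2 .
\]
The second sum is at most $C\eta n+C_*\|A-A_1\|^2$. Each term of the first is at most $1$. By Weyl's law for $g_\Sigma$, the $j$th eigenvalue of $\Delta$ on $\Sigma$ is at least $cj/n$. Choose the basis so that, with at most $\lceil\eta n\rceil$ exceptions, $\ol\phi\psi_j$ is orthogonal to the first $\lceil\eta n\rceil$ eigenfunctions. Since $G^{-1}\geq\Delta$, the unexceptional terms sum to at most $C\eta^{-1}\sum\|\ol\phi\psi_j\|^2\leq C_*\eps=o(n)$. Finally, $\Tr_\C(P-\Pi)^2=n-\dim V+2\Tr_\C\Pi(1-P)$.
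\end{proof}

Note that the cells cover all but a fraction $C\eta$ of $\Sigma$. We split each $V_Q$ into orthogonal \emph{blocks} $b\cong\C^{k+1}$, with projections $\Pi_b$. Their number $J$ satisfies $(1-\eta)n/(k+1)\leq J\leq n/k$. Define
\[
\zeta_b=\Pi_b\phi/\sqrt t,\qquad\text{so that}\qquad\sum_b|\zeta_b|^2\leq\bar un .
\]
These coordinates are almost gauge invariant up to phase. Indeed, suppose the real functions $\chi_Q\in H^1(Q)$ have mean zero and $\sum\|\dd\chi_Q\|^2\leq C_*\eps$. By the $C^0$ bound in Lemma \ref{cells} and the Poincar\'e inequality,
\begin{equation}\label{phase}
\sum_b\frac{\|\Pi_b((e^{i\chi_Q}-1)\phi)\|}{\sqrt t}\leq\frac{C_*}{\sqrt t}\sum_Q\|\dd\chi_Q\|\,\|\phi\|_{L^2(Q)}\leq\frac{C_*\eps}{\sqrt t}=o(n).
\end{equation}

\section{The upper bound}\label{sec5}

In this section we prove

\begin{prop}\label{upper}
For every smooth function $p>0$ on $\Sigma$,
\[
\limsup\frac1n\log\Tr e^{-t\Delta_g-W_p}\leq\av(\Phi(p)).
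\]
\end{prop}

We shall cover $M_n$ by small sets and bound the probability that Brownian motion returns to one of them. The first step is to show that everything except the $\zeta_b$ carries little entropy.

\begin{lemma}\label{classes}
If $\eta$ is sufficiently small in terms of $\sigma$, we can choose measurably a representative of each point of $M_n$, and divide the representatives into at most $e^{\sigma n}$ classes, with the following property. Each class has a member $(A_1,\phi_1)$ such that, with $\Pi$ given by Lemma \ref{cells} for $A_1$, any two members satisfy
\[
\|x-x'\|_{C^0}\leq\gamma_0,\qquad\|A-A'\|+\|(1-\Pi)(\phi-\phi')\|\leq C\sigma\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Cover $\Sigma$ by $O(n)$ unit discs $\mathbb B_i$ whose doubles have bounded overlap. Consider any family of sections $v$, of a bundle with a fixed connexion of bounded curvature, such that
\begin{equation}\label{family}
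\|v\|^2\leq C\eps,\qquad\|v\|_{C^1(\mathbb B_i)}\leq C(1+\|v\|_{L^2(2\mathbb B_i)}).
\end{equation}
For fixed $\gamma>0$, such a family splits into $e^{o(n)}$ sets of $C^0$ diameter at most $\gamma$. To see this, let $N_i=\lfloor\|v\|_{L^2(2\mathbb B_i)}^2/c_\gamma\rfloor$, with $c_\gamma$ so small that $N_i=0$ forces $|v|\leq\gamma/2$ on $\mathbb B_i$. As $\sum N_i=O(\eps)=o(n)$, there are $e^{o(n)}$ possible lists $(N_i)$. If $N_i\geq1$, the restriction of $v$ to $\mathbb B_i$ lies in a $C^1$ ball of radius $C\sqrt{N_i}$. In two dimensions this ball is covered by $e^{CN_i/\gamma^2}$ sets of $C^0$ diameter $\gamma$ \cite{koltik}. The assertion follows.

Choose representatives that differ from a fixed constant curvature connexion by a coexact form plus a harmonic form in a fundamental domain for the Jacobian. The harmonic parts are bounded in $L^2$, by conformal invariance. Expand the coexact part in eigenforms. Since $\|B-\av(B)\|^2\leq\eps$, its first $\lceil an\rceil$ coefficients lie in an ellipsoid with semi-axes $C(\eps n/j)^{1/2}$. This ellipsoid is covered by $\exp(Can\log(1/a\sigma))$ balls of radius $\sigma\sqrt\eps$. Fix $a>0$ so small that this number is at most $e^{\sigma n/3}$, and classify accordingly.

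Next subdivide by applying \eqref{family} to $|\phi|^2$, with $\gamma\leq\min(a\sigma^2,\gamma_0/2)$. Within a class we then have $\|B-B'\|^2\leq\gamma\eps$, which controls the remaining coefficients, so $\|A-A'\|\leq C\sigma\sqrt\eps$. Subdivide again using $A-A'$, for a fixed member $A'$ of the class. This satisfies \eqref{family} by the Schauder estimate, being coclosed with uniformly Lipschitz curl. Then subdivide using $\phi$. The $C^0$ bound now holds. Select any member $(A_1,\phi_1)$ of each class.

Let $E$ be the spectral subspace of $D_{A_1}^*D_{A_1}$ for $[0,\frac18]$, with projection $\Pi_E$. For members of the class $\|D_{A_1}\phi\|\leq\gamma\sqrt\eps$, so $\|(1-\Pi_E)\phi\|\leq C\sigma\sqrt\eps$. Let $\vartheta_j$ be an orthonormal basis of the corresponding spectral subspace of $D_{A_1}D_{A_1}^*$. Since $D_{A_1}D_{A_1}^*\geq\frac14-\frac12|\phi_1|^2$, each has $\int|\phi_1|^2|\vartheta_j|^2\geq\frac14$. Interior estimates give $\sum|\vartheta_j|^2\leq C$, so there are at most $C\eps$ of them. By the index theorem, $\dim E\leq n+C\eps$. Hence
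\[
\Tr_\C(1-\Pi)\Pi_E\leq\dim E-(1-8\eta)\dim V\leq10\eta n .
\]
So $(1-\Pi)\Pi_E$ has at most $10\eta n/\sigma^2$ singular values exceeding $\sigma$. The image under it of the ball of radius $\sqrt\eps$ is therefore covered by $(C/\sigma)^{20\eta n/\sigma^2}\leq e^{\sigma n/3}$ balls of radius $2\sigma\sqrt\eps$. We make a last subdivision accordingly, adjoining to each new class the data $(A_1,\Pi)$ of its parent. (Thus $(A_1,\phi_1)$ is understood as a member of the parent class. All we shall use is that $\|A-A_1\|\leq C\sigma\sqrt\eps$.)
\end{proof}

The second step is a supersolution for a single block. It must tolerate an arbitrary inward radial drift, because we do not know $w$. Recall \cite{bgm} that the Fubini--Study Laplacian on $\CP^k$ has eigenvalues and multiplicities
\begin{equation}\label{FS}
\lambda_j=4j(j+k),\qquad d_j=\frac{k(k+2j)}{(k+j)^2}\binom{k+j}{k}^2\leq e^{k\Ss(j/k)} .
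\end{equation}

\begin{lemma}\label{super}
Let $\sigma^{-2}$ be an integer, $e\in\C^{k+1}$ a unit vector, and $p$ a number in a fixed compact subset of $(0,\infty)$. There is a smooth function $F(\theta,\zeta)$ on $[0,2]\times\C^{k+1}$, independent of the phase of $\zeta$, such that
\begin{enumerate}
\item[(a)] $|\nabla F|\leq C_k\min(1,|\zeta|)$, $|\nabla^2F|\leq C_k$ and $\zeta\cdot\nabla F\geq0$;
\item[(b)] $(1+|\zeta|^2)^{-1}\partial_\theta F+\Tr\nabla^2F+|\nabla F|^2\leq0$;
\item[(c)] $F(0,\zeta)\leq k\Phi(p)+C\log k$;
\item[(d)] $F(\theta,\zeta)\geq-p/\theta-2k\log\sigma-C_\sigma\log k$ if $|\zeta|^2\geq\sigma^2k$ and $|\ip{e,\zeta}|^2\geq(1-\sigma^2)|\zeta|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On functions of $y=|\ip{e,\zeta}|^2/|\zeta|^2$, minus the Laplacian of $\CP^k$ is
\[
\mathcal L=4y(1-y)\partial_y^2+4(1-(k+1)y)\partial_y,\qquad\mathcal Ly^j=4j^2y^{j-1}-\lambda_jy^j .
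\]
Let $l=k(\sigma^{-2}-1)$ and $H_0(y)=\binom{k+l}{k}y^l$, which has mean $1$ on $\CP^k$. Then $H_\theta=e^{\theta\mathcal L}H_0$ is a polynomial with nonnegative coefficients, and on $[0,1]$
\begin{equation}\label{Hbounds}
e^{-\lambda_l\theta}H_0\leq H_\theta\leq\sum_jd_je^{-\lambda_j\theta}.
\end{equation}
The upper bound holds because the heat kernel of $\CP^k$ is largest on the diagonal. The function
\[
U(\theta,y)=\int_\theta^\infty e^{-p/s-s}H_{s-\theta}(y)\,\dd s
\]
is smooth and positive on $[0,2]\times[0,1]$, and $\partial_\theta U+\mathcal LU\leq0$.

Now put $q=1+|\zeta|^2$, redefine $y=|\ip{e,\zeta}|^2/q$, and set $F=\log U(\theta,y)$. Direct calculation gives $\zeta\cdot\nabla y=2y/q$ and
\[
|\nabla y|^2=\frac{4y(1-y)}q-\frac{4y^2}{q^2},\qquad\Tr\nabla^2y=\frac{4(1-(k+1)y)}q-\frac{8y}{q^2}.
\]
Since $U_y,U_{yy}\geq0$, we obtain (a), and also $\Tr\nabla^2U\leq\mathcal LU/q$, which gives (b).

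By \eqref{Hbounds}, \eqref{FS} and $p/s+\lambda s\geq2\sqrt{p\lambda}$,
\[
U(0,y)\leq\sum_{r=0,\frac1k,\frac2k,\ldots}\exp k\big\{\Ss(r)-4\sqrt{pr(1+r)}\big\}.
\]
The expression in braces is at most $\Phi(p)$, and at most $-cr$ for $r\geq C$. This proves (c).

Also by \eqref{Hbounds}, $U\geq e^{-p/\theta-2}H_0/(1+\lambda_l)$. Under the hypotheses of (d), $y^l\geq(1-\sigma^2)^le^{-\sigma^{-4}}$. Finally $\binom{k+l}{k}\sigma^{2k}(1-\sigma^2)^l\geq1/(k+l+1)$, this being the largest term of a binomial distribution. This proves (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
By the Golden--Thompson inequality it suffices to bound $\int_{M_n}K_t(x,x)e^{-W_p}$. Take a class from Lemma \ref{classes}, and subdivide it according to the integers $N_b=\lfloor|\zeta_b|/\sigma\sqrt k\rfloor$. Since $\sum N_b\leq Cn/\sigma k$, there are at most $e^{C_\sigma n/k}$ pieces. Fix a piece $\Omega_0$. Call a block \emph{active} if $N_b\geq1$, and let $J'$ be the number of active blocks.

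Given a unit vector $e_b$ in each active block, let $\Omega\subset\Omega_0$ be the set on which
\[
|\ip{e_b,\zeta_b}|^2\geq(1-\sigma^2)|\zeta_b|^2,\qquad\arg\ip{e_b,\zeta_b}\in[0,\sigma]
\]
for all active $b$. If the $e_b$ are chosen uniformly at random, each point of $\Omega_0$ lies in $\Omega$ with probability $(\sigma^{2k+1}/2\pi)^{J'}$. Two points of $\Omega$ satisfy $|\zeta_b-\zeta_b'|\leq C\sigma(\sqrt k+|\zeta_b|)$ for every $b$, so $\|x-x'\|\leq C\sigma\sqrt\eps$. By Proposition \ref{chord}, $\Omega$ has geodesic diameter at most $C\sigma\sqrt\eps$. Put $t'=(1+\sigma)t$. Averaging \eqref{harnack} over $x'\in\Omega$, and then over the $e_b$, we obtain
\begin{equation}\label{reduce}
\int_{\Omega_0}K_t(x,x)e^{-W_p}\leq e^{C\sigma n+C_\sigma n/k}\,\sigma^{-2kJ'}\sup_{(e_b)}\,\sup_{x_0\in\Omega}e^{-W_p(x_0)}\,\Prob_{x_0}([x_{t'}]\in\Omega),
\end{equation}
where $[x]$ denotes the chosen representative of $x$.

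Stop the process when $\|x_s-x_0\|^2$ reaches $\Lambda\eps$. Choose $\Lambda=C_\sigma$ so that the bound in \eqref{escape} is at most $\sigma^{2n}\leq\sigma^{2kJ'}$. Since $W_p\geq0$ and $\Phi\geq0$, the stopped paths make an acceptable contribution to \eqref{reduce}. Let $\mathcal E$ be the event that the process is not stopped by time $t'$ and that $[x_{t'}]\in\Omega$.

For each active block let $p_b$ be the infimum of $p$ on its cell, let $F_b$ be the function of Lemma \ref{super} for $(e_b,p_b)$, and define
\[
\theta_b(s)=\frac1t\int_0^s\frac{\dd s'}{1+|\zeta_b(s')|^2},\qquad\mathcal F=\sum_{b\text{ active}}F_b(\theta_b,\zeta_b).
\]
By \eqref{sde}, the drift of $e^{\mathcal F}$ is $t^{-1}e^{\mathcal F}$ times
\begin{equation}\label{drift}
\sum_b\frac{\partial_\theta F_b}{1+|\zeta_b|^2}+\Tr(P\nabla^2\mathcal F)+\|P\nabla\mathcal F\|^2-\sqrt t\,\Re\ip{w\phi,\nabla\mathcal F},
\end{equation}
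where $\nabla$ is the gradient in $\zeta\in V$. Before stopping, $\|A_s-A_1\|^2\leq C_\sigma\eps=o(n)$. So by (a), (b) and \eqref{HS}, the first three terms total at most $C_k\eta n$.

In the last term, write $w=\inf_Qw+(w-\inf_Qw)$ on each cell. The constant contributes a nonpositive amount, by (a). Also by (a), $\|\nabla\mathcal F\|_{L^2(Q)}\leq\min(C_k\|\phi\|_{L^2(Q)}/\sqrt t,\,C_*)$. By Lemma \ref{osc} and \eqref{w}, the remainder contributes at most
\[
C_k\eta\sum_Q(\inf_Qw)\|\phi\|_{L^2(Q)}^2+C_*\sqrt t\sum_Qe_Q\leq C_k\eta n+o(n).
\]
Thus \eqref{drift} is at most $C_k\eta n$. Since $\kappa\leq\ell^2/4\pi$, we have $\sum_bk\Phi(p_b)\leq n\av(\Phi(p))+o(n)$. Optional stopping and (c) give
\begin{equation}\label{mart}
\E\big[e^{\mathcal F(t')};\mathcal E\big]\leq\exp n\Big(\av(\Phi(p))+\frac{C\log k}k+C_k\eta\Big).
\end{equation}

It remains to bound $\mathcal F(t')$ below on $\mathcal E$. There $x_{t'}$ is a gauge transform of a point of $\Omega$ whose connexion is within $C_\sigma\sqrt\eps$ of $A_{t'}$. By \eqref{phase}, (a) and (d),
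\[
\mathcal F(t')\geq-\sum_b\frac{p_b}{\theta_b(t')}-2kJ'\log\sigma-\frac{C_\sigma n\log k}k .
\]
By Jensen's inequality,
\[
\sum_b\frac{p_b}{\theta_b(t')}\leq\frac1t\int_0^t\sum_bp_b(1+|\zeta_b|^2)\,\dd s\leq\frac{Cn}k+\sup_{s\leq t}W_p(x_s).
\]
Now $\|\dd p\|$ is conformally invariant, hence constant along the sequence, and by \eqref{vort}
\begin{equation}\label{slow}
|W_p(x_s)-W_p(x_0)|\leq\frac2t\|\dd p\|\,\|A_s-A_0\|\leq\frac{C_\sigma n}{\sqrt\eps}=o(n).
\end{equation}
Together with \eqref{mart}, these estimates bound $\sigma^{-2kJ'}e^{-W_p(x_0)}\Prob(\mathcal E)$. Inserting the result in \eqref{reduce} and summing over pieces and classes,
\[
\limsup\frac1n\log\Tr e^{-t\Delta_g-W_p}\leq\av(\Phi(p))+C\sigma+\frac{C_\sigma\log k}k+C_k\eta .
\]
Let $\eta\to0$, then $k\to\infty$, then $\sigma\to0$.
\end{proof}

\section{The lower bound}\label{sec6}

We now show that every way of sharing out the excess area can be realized.

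\begin{prop}\label{lower}
For all smooth functions $h$ and $u>0$ on $\Sigma$ with $\av(u)=\bar u$,
\[
\liminf\frac1n\log\Tr e^{-t\Delta_g-W_h}\geq\av(f(u)-hu).
\]
\end{prop}

Let $m=\eps u/\int_\Sigma u=(1+o(1))tu/4\pi$, choose a connexion $A_1$ with $B_1=\frac12(1-m)$, and apply Lemma \ref{cells}. We first need a vortex near $A_1$.

\begin{lemma}\label{start}
There is a vortex $x_0$ with $\|A_0-A_1\|^2\leq C\eps$.
\end{lemma}

\begin{proof}
Let $\psi_j$ be a unitary basis of $\ker D_{A_1}$. The standard peak section argument shows that $\sum|\psi_j|^2\geq c$ everywhere. Indeed, $B_1\to\frac12$ uniformly. So in radial gauge about any point, the Gaussian $e^{-\mathrm{dist}^2/8}$, cut off at a large fixed radius, has image under $D_{A_1}$ which is small in $L^2$ and in $C^0$. Since $D_{A_1}D_{A_1}^*\geq\frac18$, projecting it onto $\ker D_{A_1}$ changes it little in $L^2$, and hence little at the centre.

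Let $\psi=\sqrt t\sum c_j\psi_j$, where the $c_j$ are independent standard complex Gaussians, and let $\omega$ minimize \eqref{KN} at $(A_1,\psi)$. The minimum is nonpositive. Maximizing $m\omega-\frac12e^{2\omega}|\psi|^2$ pointwise, we find
\[
2\|\dd\omega\|^2\leq\int_\Sigma\Big(|\psi|^2+m\log\frac m{|\psi|^2}\Big).
\]
The right side has expectation at most $C\eps$, because $\E\|\psi\|^2\leq(n+1)t$ and $\E\log|\psi|^2\geq\log t-C$. So some $\psi$ yields a suitable vortex $(A_1-*\dd\omega,e^\omega\psi)$.
\end{proof}

Brownian motion from $x_0$ randomizes the local modes before the profile $m$ has time to change.

\begin{lemma}\label{couple}
Let $\rho_Q^2=(1+\eta)^{-1}\int_Qm$. There exist a time $s\in[t/\eta,2t/\eta]$ and a random $\xi=\sum\xi_Q\in V$, whose components $\xi_Q$ are independent and uniform on the spheres of radius $\rho_Q$ in $V_Q$, such that
\[
\E\|A_s-A_1\|^2\leq C\eps,\qquad\E\|\Pi\phi_s-\xi\|^2\leq C\eta\eps .
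\]
\end{lemma}

\begin{proof}
Let $\xi_s$ be the stationary Brownian motion on the product of spheres, driven by the same noise as \eqref{sde}:
\[
\dd\xi=\sqrt2\,\Pi^\xi\dd\beta-w_0\xi\,\dd s .
\]
Here $\Pi^\xi$ projects onto the tangent space of the product, and $w_0$ equals $(2\kappa-1)/\rho_Q^2$ on $Q$ and vanishes off the cells. On the cells, $c/t\leq w_0\leq(1+2\eta)/(2\pi m)$. Let $v=x_s-(A_1,\xi_s)$. By It\^o's formula and \eqref{mono}, the drift of $\|v\|^2$ is
\[
2\|P-\Pi^\xi\|_{HS}^2+\int w(|\xi|^2-m)+\int w_0(|\phi|^2-|\xi|^2)-\int(w+w_0)|\phi-\xi|^2 .
\]
We estimate the four terms in turn.

The projections $\Pi^\xi$ and $\Pi$ differ by one real dimension per cell, and $\kappa\geq1/\eta$. So by \eqref{HS} the first term is at most $C\eta n+C_*\|v\|^2$.

By Lemma \ref{osc} and the choice of $\rho_Q$, the second is at most $\sum e_Q\rho_Q^2\leq C_*tn=o(n)$.

For the third, $\int w_0|\xi|^2=\sum_Q(2\kappa-1)\geq2n-C\eta n$. Since $|\phi|^2=m-2*\dd(A-A_1)$ and $\|\dd(1/m)\|\leq C/t$,
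\[
\int w_0|\phi|^2\leq\frac{1+2\eta}{2\pi}\int_\Sigma\frac{|\phi|^2}m\leq2n+C\eta n+\frac Ct\|v\|.
\]
Moreover $2\|v\|\leq\sqrt\eps+\|v\|^2/\sqrt\eps$, and $\sqrt\eps/t=o(n)$ because $\eps\to\infty$.

The fourth term is at most $-c\|\Pi\phi-\xi\|^2/t$. Altogether,
\[
\frac{\dd}{\dd s}\E\|v\|^2+\frac ct\,\E\|\Pi\phi-\xi\|^2\leq C\eta n+\frac{o(1)}t\,\E\|v\|^2 .
\]
Initially $\|v\|^2\leq C\eps$. Gronwall's inequality gives $\E\|v\|^2\leq C\eps$ on $[0,2t/\eta]$, and then $\int_0^{2t/\eta}\E\|\Pi\phi-\xi\|^2\dd s\leq C\eps t$. A suitable $s$ therefore exists.
\end{proof}

We shall use the continuity of the von Neumann entropy $\Ent(\varrho)=-\Tr\varrho\log\varrho$ proved by De Palma and Trevisan \cite[Theorem 9.1]{deptre}. It states that two density matrices on $(\C^q)^{\otimes J}$ at quantum Wasserstein distance $Ja$ have entropies differing by at most $J\{h_2(a)+a\log(q^2-1)\}$, where $h_2\leq\log2$ is the binary entropy. That distance comes from a norm, and between product states it is at most the sum of the trace distances of the factors. So for random unit vectors $\Psi_b,\Psi_b'\in\C^q$,
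\begin{equation}\label{DT}
\Big|\Ent\Big(\E\bigotimes_b\Psi_b\Psi_b^*\Big)-\Ent\Big(\E\bigotimes_b\Psi_b'\Psi_b'^*\Big)\Big|\leq J\log2+2\log q\;\E\sum_b|\Psi_b-\Psi_b'| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{lower}]
Take $s$ and $\xi$ from Lemma \ref{couple}. Let $\nu=K_s(x_0,\cdot)$ and $\zeta_b^0=\Pi_b\xi/\sqrt t$, and let $u_b$ be a value of $u$ on the cell of $b$. The points $[\zeta_b^0]\in\CP^k$ are independent and uniform. Since $\|\Pi_b\xi\|^2/\rho_Q^2$ has the beta distribution with parameters $(k+1,\kappa-k-1)$,
\begin{equation}\label{invmom}
\E|\zeta_b^0|^{-2}=\frac{(\kappa-1)t}{k\rho_Q^2}\leq\frac{1+C\eta}{ku_b}.
\end{equation}

To obtain functions on $M_n$ we fix the gauge in each cell. Given a vortex, let $\chi_Q$ be the mean zero minimizer of $\|A-A_1-\dd\chi_Q\|_{L^2(Q)}$, and put $\tilde\zeta_b=\Pi_b(e^{-i\chi_Q}\phi)/\sqrt t$. Gauge transformations change $\tilde\zeta_b$ only by a phase. By Lemma \ref{couple} and \eqref{phase}, taken in expectation,
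\begin{equation}\label{close}
\E\sum_b|\tilde\zeta_b(x_s)-\zeta_b^0|\leq C\sqrt\eta\,n .
\end{equation}
The argument for \eqref{phase} also shows that the differential of $\tilde\zeta_b$ has operator norm at most $(1+C_*\|\phi\|_{L^2(Q)})/\sqrt t$.

Let $r_b$ be the maximizer in \eqref{fdef} at $u_b$, and $l=l_b=\lceil kr_b\rceil$. By \eqref{FS} and Stirling's formula,
\begin{equation}\label{stirling}
\log d_l-\frac{\lambda_l}{ku_b}\geq kf(u_b)-C\log k,\qquad\log d_l\leq Ck,\qquad\lambda_l\leq Ck^2 .
\end{equation}
A suitably scaled real orthonormal basis of the $l$th eigenspace defines a map $Y_b:\CP^k\to\R^{d_l}$. By homogeneity, $|Y_b|=1$ and $|\dd Y_b|^2=\lambda_l$, and the mean of $Y_bY_b^*$ is $d_l^{-1}$ times the identity. Define on $\C^{k+1}$ the smooth unit vector valued function
\[
\Psi_b(\zeta)=\big(Y_b([\zeta])\sin\varsigma(|\zeta|),\ \cos\varsigma(|\zeta|)\big),
\]
where $\varsigma$ is a fixed smooth function equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[1,\infty)$. Then $|\nabla\Psi_b|^2\leq\lambda_l/|\zeta|^2+C$, and both $\Psi_b$ and $|\nabla\Psi_b|^2$ are bounded and Lipschitz with constant $C_k$. We regard all the $\Psi_b$ as taking values in one space $\R^q$, with $\log q\leq Ck$.

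Let $\Psi=\bigotimes_b\Psi_b(\tilde\zeta_b)$, a function on $M_n$ with components $\Psi_I$. Our trial state on $L^2(M_n)$ is
\[
\Gamma=\sum_I|\sqrt\nu\,\Psi_I\rangle\langle\sqrt\nu\,\Psi_I| .
\]
It has trace $1$ and position density $\nu$. Its nonzero spectrum is that of the Gram matrix $\int\nu\Psi\Psi^*$. We compare this, using \eqref{DT}, with the state built from $\Psi_b'=(Y_b([\zeta_b^0]),0)$, whose entropy is exactly $\sum\log d_{l_b}$. By \eqref{invmom}, $\Prob(|\zeta_b^0|\leq1)\leq C/k$. Together with \eqref{close} this gives
\[
\Ent(\Gamma)\geq\sum_b\log d_{l_b}-\frac{Cn}k-C_k\sqrt\eta\,n .
\]

Since the $\Psi_b$ are real unit vectors, all cross terms in the energy vanish:
\[
\Tr(\Delta_g\Gamma)=\int_{M_n}|\dd\sqrt\nu|^2+\int_{M_n}\nu\sum_b|\dd(\Psi_b(\tilde\zeta_b))|^2 .
\]
By \eqref{fisher}, $t$ times the first integral is at most $C\eta n$. For the second, use the bound on $\dd\tilde\zeta_b$ and $\sum_Q\|\phi\|_{L^2(Q)}\leq C\sqrt{n\eps}=o(n)$, followed by \eqref{close} and \eqref{invmom}. The result is
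\[
t\Tr(\Delta_g\Gamma)\leq\sum_b\frac{\lambda_{l_b}}{ku_b}+\frac{Cn}k+C_k\sqrt\eta\,n .
\]
As in \eqref{slow}, $\Tr(W_h\Gamma)=t^{-1}\int hm+o(n)=n\av(hu)+o(n)$. The Gibbs variational principle states that
\[
\log\Tr e^{-t\Delta_g-W_h}\geq\Ent(\Gamma)-\Tr\big((t\Delta_g+W_h)\Gamma\big).
\]
By \eqref{stirling}, the right side is at least $n\{\av(f(u)-hu)-Ck^{-1}\log k-C_k\sqrt\eta\}$. Let $\eta\to0$ and then $k\to\infty$.
\end{proof}

Smoothing with the heat semigroup of $g_\Sigma$ shows that Proposition \ref{lower} remains true for every bounded measurable $u\geq0$ with mean $\bar u$.

\section{Convergence of the free energy and the spectrum}\label{sec7}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that, along every dissolving sequence, the functions $f_n(u):=n^{-1}\log Z(\eps/nu)$ converge to $\wh f$ uniformly on $(0,\infty)$.

Fix $\bar u$. For constant $p$ we have $W_p=pn\bar u$. Proposition \ref{upper} with $p=\wh f'(\bar u)$ therefore gives $\limsup f_n(\bar u)\leq p\bar u+\Phi(p)=\wh f(\bar u)$. For the reverse inequality apply Proposition \ref{lower} with $h=0$. If $\bar u\geq u_*$, take $u$ constant. If not, take $u=u_*$ on a fraction $\bar u/u_*$ of $\Sigma$ and $u=0$ elsewhere. So $f_n\to\wh f$ pointwise. The $f_n$ are nonnegative and increasing, and $\wh f$ is continuous with $\wh f(0)=0$, so the convergence is uniform on each $(0,u_1]$.

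For large $u$, take $a=1+\sqrt s$ in \eqref{LY}. This shows that $n^{-1}\log(t^nZ(t))+C\sqrt t$ is nondecreasing on $(0,1]$. As $t\to0$, $(4\pi t)^nZ(t)$ tends to the volume of $M_n$, which is at least $(\pi\eps)^n/n!$ by the formula of Manton and Nasir \cite{mannas}. Hence, uniformly for $u\geq u_1$,
\[
1-o(1)\leq f_n(u)-\log(u/4)\leq f_n(u_1)-\log(u_1/4)+o(1).
\]
By \eqref{param}, $\wh f(u)-\log(u/4)\to1$ as $u\to\infty$. Taking $u_1$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Since $h$ has null level sets, $c\mapsto\av(u_{c+h})$ is continuous. It vanishes for large $c$ and is strictly decreasing where positive. By \eqref{param}, $pu_p\to1$ as $p\to0$. As $1/(h-\min h)$ is not integrable on a surface, $\av(u_{c+h})$ diverges when $c\searrow-\min h$. So $c$ exists and is unique.

Given $h'\in C^\infty(\Sigma)$, consider for small real $\lambda$
\[
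\mathcal G_n(\lambda)=\frac1n\log\Tr e^{-t\Delta_g-W_{h+\lambda h'}},\qquad
\mathcal G(\lambda)=c\bar u+\av\big(\Phi(c+h+\lambda h')\big).
\]
Proposition \ref{upper} gives $\limsup\mathcal G_n(\lambda)\leq\mathcal G(\lambda)$. Proposition \ref{lower}, with $u=u_{c+h}$, gives $\liminf\mathcal G_n(0)\geq\mathcal G(0)$. The $\mathcal G_n$ are convex and $\mathcal G$ is differentiable at $0$, so $\mathcal G_n'(0)\to\mathcal G'(0)=-\av(h'u_{c+h})$. But $-\mathcal G_n'(0)$ is the expectation of $\bar u\eps^{-1}\int h'|\phi|^2$.
\end{proof}

Theorem \ref{main} also determines the distribution of energy levels. Let $\mathcal N(\lambda)$ be the number of eigenvalues of $\Delta_g$ not exceeding $\lambda$.

\begin{cor}\label{count}
Along any dissolving sequence, for every $r>0$,
\[
\frac1n\log\mathcal N\Big(\frac{4r(1+r)n^2}{\eps}\Big)\longrightarrow
\begin{cases}\Ss(r),&r\geq r_*,\\ 4\sqrt{p_*r(1+r)},&r\leq r_*.\end{cases}
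\]
\end{cor}

\begin{proof}
The right side is the minimum of $\wh f(u)+4r(1+r)/u$, attained where $u^2\wh f'(u)=4r(1+r)$. Take $t=\eps/nu$ for this $u$, and $\lambda=4r(1+r)n^2/\eps$. The upper bound follows from $\mathcal N(\lambda)\leq e^{t\lambda}Z(t)$. Since $\wh f$ is differentiable, Theorem \ref{main} and the exponential Chebyshev inequality show that, for any $a>0$, eigenvalues in $[(1-a)\lambda,(1+a)\lambda]$ eventually contribute at least half of $Z(t)$. Hence $\mathcal N((1+a)\lambda)\geq\frac12e^{(1-a)t\lambda}Z(t)$. The lower bound follows, by continuity of the limit in $r$.
\end{proof}

For $\eps$ times the Fubini--Study metric the limit would be $\Ss(r)$ for every $r$. So for $r<r_*$ the vortex moduli space has exponentially more states than its Fubini--Study approximation. On the sphere, letting $\eps\to0$ before $n\to\infty$ at fixed $u$ gives the free energy $f$, by \cite{garspe} and \eqref{FS}. The opposite order gives $\wh f$. The Bradlow and thermodynamic limits therefore commute precisely when $T\geq T_*$.

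As in \cite{lebpen}, the transition is established for the limiting free energy. At a fixed density below $1/4\pi$, Theorem \ref{main} determines the free energy only up to a small error. We have not shown that a sharp transition persists there, nor whether the coexistence region ends at a critical point as the density is lowered.

\begin{thebibliography}{99}

\bibitem{bapman} J.M. Baptista and N.S. Manton, The dynamics of vortices on $S^2$ near the Bradlow limit, \emph{J. Math. Phys.} \textbf{44} (2003) 3495.

\bibitem{bgm} M. Berger, P. Gauduchon and E. Mazet, \emph{Le Spectre d'une Vari\'et\'e Riemannienne}, Lecture Notes in Math. \textbf{194}, Springer, 1971.

\bibitem{bissch} I. Biswas and G. Schumacher, Coupled vortex equations and moduli: deformation theoretic approach and K\"ahler geometry, arXiv:0808.3260.

\bibitem{bra} S.B. Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds, \emph{Commun. Math. Phys.} \textbf{135} (1990) 1.

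\bibitem{deptre} G. De Palma and D. Trevisan, The Wasserstein distance of order 1 for quantum spin systems on infinite lattices, \emph{Ann. Henri Poincar\'e} \textbf{24} (2023) 4237, arXiv:2210.11446.

\bibitem{garspe} R.I. Garc\'ia Lara and J.M. Speight, The geometry of the space of vortices on a two-sphere in the Bradlow limit, \emph{Commun. Math. Phys.} \textbf{403} (2023) 1411.

\bibitem{hklr} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, Hyperk\"ahler metrics and supersymmetry, \emph{Commun. Math. Phys.} \textbf{108} (1987) 535.

\bibitem{koltik} A.N. Kolmogorov and V.M. Tikhomirov, $\eps$-entropy and $\eps$-capacity of sets in functional spaces, \emph{Amer. Math. Soc. Transl. (2)} \textbf{17} (1961) 277.

\bibitem{lebpen} J.L. Lebowitz and O. Penrose, Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition, \emph{J. Math. Phys.} \textbf{7} (1966) 98.

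\bibitem{liyau} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986) 153.

\bibitem{man93} N.S. Manton, Statistical mechanics of vortices, \emph{Nucl. Phys. B} \textbf{400} (1993) 624.

\bibitem{man22} N.S. Manton, Quantum statistical mechanics of vortices, \emph{J. Phys. A} \textbf{55} (2022) 325001.

\bibitem{mannas} N.S. Manton and S.M. Nasir, Volume of vortex moduli spaces, \emph{Commun. Math. Phys.} \textbf{199} (1999) 591.

\bibitem{mansut} N.S. Manton and P.M. Sutcliffe, \emph{Topological Solitons}, Cambridge University Press, 2004.

\bibitem{manwan} N.S. Manton and S. Wang, Quantum statistical mechanics of dissolving vortices, arXiv:2212.06016.

\bibitem{rin} N.A. Rink, Vortices and the Abel--Jacobi map, arXiv:1304.3386.

\bibitem{tan} H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, \emph{Hiroshima Math. J.} \textbf{9} (1979) 163.

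\end{thebibliography}

\end{document}
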